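\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\Coeff}{Coeff}
\DeclareMathOperator{\mult}{mult}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[The Fock space formula for refined Severi degrees]{A short proof of the Fock space formula\\ for refined Severi degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined Severi degrees of a lattice polygon $\Delta$ are Laurent polynomials which count tropical curves of degree $\Delta$ through generic points. For $h$-transverse $\Delta$, Block and G\"ottsche identified them, and their relative versions, with matrix elements of an operator on a Fock space. Their proof goes through marked floor diagrams, Feynman diagrams and Wick's theorem. We give a direct proof, starting from the tropical definition, by showing that both sides are given by the same coefficients of explicit products. For the curves this follows from an Euler characteristic count. For the operators it follows because, between coherent vectors, one of the two families of Heisenberg generators can be replaced by scalars.
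\end{abstract}

\maketitle

\section{Introduction}

The \emph{Severi degree} $N^{d,\delta}$ counts the reduced plane curves of degree $d$ which have $\delta$ nodes and contain $d(d+3)/2-\delta$ given general points. It can be computed by the recursion of Caporaso and Harris \cite{CH}. By \cite{Mi} it is also a weighted count of tropical curves, and so is its analogue for the toric surface of any convex lattice polygon $\Delta$. Replacing the integers in these weights by quantum integers gives the \emph{refined Severi degrees} $N^{\Delta,\delta}(y)$ of \cite{GS}, \cite{BGtrop}.

Cooper and Pandharipande \cite{CP} found an operator on a Fock space whose powers compute the Severi degrees of $\PP^1\times\PP^1$. In \cite{BG}, Block and G\"ottsche obtained such a formula for the refined, and the refined relative, Severi degrees of every $h$-transverse polygon. They start from the correspondence between tropical curves and marked floor diagrams \cite{BM}, \cite{AB}, \cite{BGtrop}. They extend these diagrams, identify their equivalence classes with those of Feynman diagrams, and prove a form of Wick's theorem. The later Fock space formulas of \cite{CJMR}, \cite{Bl}, \cite{HR} are also derived from floor diagrams.

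In this note we prove the theorem of Block and G\"ottsche, in its full generality, directly from the definition of the refined Severi degrees. The floor diagram correspondence is not assumed, and neither Wick's theorem nor any count of automorphisms is needed. The proof also gives a formula without operators. For the plane the result reads as follows; the notation is explained in Section~\ref{sec:background}.

\begin{theorem}\label{thm:plane}
Let $H_1(t):=\sum_{k>0}b_{-k}b_k+t\sum_{\|\nu\|-\|\mu\|=1}a_{-\mu}a_\nu$, and for $1\le s\le d$ let
\[
Q_s:=\sum_{k>0}[k]^2\,(z_1^k+\dots+z_s^k)(\delta_{k,1}+z_{s+1}^{-k}+\dots+z_d^{-k}).
\]
Then, with $n=d(d+3)/2-\delta$,
\[
N^{d,\delta}(y)=\Big\langle v_\emptyset\Big|\Coeff_{t^d}\big[H_1(t)^n\big]\Big|v_{(1^d),\emptyset}\Big\rangle
=\Coeff_{q^{n-d}z_1\cdots z_d}\ \prod_{s=1}^d\frac1{1-qQ_s}.
\]
\end{theorem}

The idea is to place the points on a steep increasing arc. Cutting a tropical curve along the arc shows that it consists of graphs of functions and of vertical edges. Each vertical edge chooses where it stops above and where it stops below, so the curves are the terms in the expansion of a product with one factor for each choice. On the Fock space each operator $b_{\pm k}$ acts by a scalar, and these scalars are the factors of the same product.

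Several ingredients come from earlier work. The decomposition into floors is due to Brugall\'e and Mikhalkin \cite{BM}, increasing stretched configurations are used in \cite{FM}, and the terms of our products carry the same information as marked floor diagrams. The cutting argument adapts Mikhalkin's treatment of collinear points in the proof of his lattice path theorem \cite{Mi}. Vertex operators occur in Getzler's form of the Caporaso--Harris recursion \cite{Ge} and in \cite[\S5]{Co}, and coherent vectors are a standard tool. Imposing the balancing condition by taking a coefficient is familiar from tropical mirror symmetry, see \cite{BGM}. Our contribution is to compare the two sides through the product \eqref{eq:P}.

Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:main} we state the theorem of Block and G\"ottsche (Theorem~\ref{thm:main}) and the product formula (Theorem~\ref{thm:product}), and deduce Theorem~\ref{thm:plane}. The product formula is proved in Section~\ref{sec:steep}, and Theorem~\ref{thm:main} in Section~\ref{sec:coherent}.

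\section{Background}\label{sec:background}

\subsection{The Fock space}

We follow the conventions of \cite{BG}, with scalars extended to the field $\QQ(y^{1/2})$. Put $[k]:=(y^{k/2}-y^{-k/2})/(y^{1/2}-y^{-1/2})$. The \emph{Heisenberg algebra} has generators $a_k,b_k$ for $k\in\ZZ\setminus\{0\}$, subject to
\[
[a_k,a_l]=[b_k,b_l]=0,\qquad [a_k,b_l]=[k]\,\delta_{k,-l}.
\]
The \emph{Fock space} $F$ is the module generated by a vector $v_\emptyset$ with the relations $a_kv_\emptyset=b_kv_\emptyset=0$ for $k>0$. It carries the symmetric bilinear form with $\langle v_\emptyset|v_\emptyset\rangle=1$ for which $a_{-k},b_{-k}$ are the adjoints of $a_k,b_k$. We write $\langle v|A|v'\rangle$ for $\langle v|Av'\rangle$.

For a partition $\mu$ with $\mu_k$ parts equal to $k$, put
\[
|\mu|:=\sum_k\mu_k,\quad \|\mu\|:=\sum_k k\mu_k,\quad \mu!:=\prod_k\mu_k!,\quad
I_y^\mu:=\prod_k[k]^{\mu_k},\quad a_{\pm\mu}:=\frac1{\mu!}\prod_k a_{\pm k}^{\mu_k},
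\]
and define $b_{\pm\mu}$ in the same way. The vectors $v_{\mu,\nu}:=a_{-\mu}b_{-\nu}v_\emptyset$ are a basis of $F$.

\subsection{$h$-transverse polygons}

A convex lattice polygon $\Delta$ is \emph{$h$-transverse} if each non-horizontal side has an outer normal $(1,r)$ or $(-1,-l)$ with $r,l\in\ZZ$. Let $r_\Delta$ and $l_\Delta$ be the multisets of these integers $r$ and $l$, the multiplicity being the lattice length of the side. Both have $h$ elements, where $h$ is the height of $\Delta$. An \emph{ordering} of a multiset is a sequence in which each integer occurs with its multiplicity. We write $d^t,d^b\ge0$ for the lengths of the top and bottom sides, $\#\Delta$ for the number of lattice points, and $M$ for the horizontal width of $\Delta$.

\subsection{Refined Severi degrees}

A \emph{tropical curve} is a finite graph $C$, possibly disconnected, with a proper map to $\RR^2$ which embeds each edge as a segment, ray or line of rational slope. The vertices have valence at least $3$, and the edges have positive integer weights. The \emph{vector} of an oriented edge is its weight times its primitive direction. One requires \emph{balancing}: the vectors of the edges leaving any vertex sum to zero. The unbounded edges are called \emph{ends}, a line counting as two. Curves are taken up to isomorphism.

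The curve has \emph{degree} $\Delta$ if its ends point along outer normals of $\Delta$, with total weight in each direction the lattice length of the corresponding side. Its \emph{cogenus} is the number of interior lattice points of $\Delta$ minus the genus $1-\chi(C)$. Here $\chi$ is the number of components minus the first Betti number. Every edge is orthogonal to a lattice segment in $\Delta$, namely to an edge of the dual subdivision \cite[\S3]{Mi}. Hence
\begin{equation}\label{eq:slope}
\text{every non-vertical edge of a curve of degree $\Delta$ has slope at most $M$.}
\end{equation}
The curve is \emph{simple} if it is $3$-valent and is embedded apart from finitely many transverse crossings of two edges. Then $\mult(C):=\prod_V\big[\,|\det(\xi_V,\xi'_V)|\,\big]$, where $\xi_V,\xi_V'$ are the vectors of two of the edges at the vertex $V$.

From now on we fix an $h$-transverse $\Delta$, a cogenus $\delta$, and partitions $\alpha,\beta$ with $\|\alpha\|+\|\beta\|=d^b$. Put
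\[
n:=\#\Delta-\delta-1-d^b+|\beta|,\qquad n':=n+|\alpha|,
\]
assume $n\ge0$, and list the parts of $\alpha$ as $k_{n+1},\dots,k_{n'}$. A \emph{configuration} $\Pi$ consists of points $p_1,\dots,p_n\in\RR^2$, whose first coordinates we call $x_1,\dots,x_n$, and of further real numbers $x_{n+1},\dots,x_{n'}$. Let $\cC(\Pi)$ be the set of curves of degree $\Delta$ and cogenus $\delta$ through $p_1,\dots,p_n$ whose ends are as follows.
\begin{itemize}
\item For each $i>n$ there is a downward end of weight $k_i$ on the line $x=x_i$. These ends are called \emph{fixed}, and all others \emph{free}.
\item The weights of the free downward ends form the partition $\beta$, and the remaining ends have weight $1$.
\end{itemize}
(In \cite{BG} a fixed end is specified by a point on a horizontal line far below.) There are $e:=2h+d^t+|\beta|$ free ends. Since $\partial\Delta$ contains $2h+d^t+d^b$ lattice points, the condition on the cogenus is equivalent to
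\begin{equation}\label{eq:chi}
\chi(C)+n=e.
\end{equation}

The \emph{refined relative Severi degree} is
\[
N^{\Delta,\delta}(\alpha,\beta)(y):=\frac1{I_y^\alpha}\sum_{C\in\cC(\Pi)}\mult(C)
\]
for generic $\Pi$. This definition rests on the following facts, which we take as known, as does \cite[\S2.2]{BG}. Generic configurations are dense. For generic $\Pi$ the set $\cC(\Pi)$ is finite, and its members are simple and have no vertex at any $p_i$ \cite[\S4]{Mi}. The sum does not depend on the generic $\Pi$ (\cite[Theorem~1]{IM}, \cite[Theorem~7.3]{BGtrop}).

The \emph{refined Severi degree} $N^{\Delta,\delta}(y)$ is the case $\alpha=\emptyset$, $\beta=(1^{d^b})$. It is denoted $N^{d,\delta}(y)$ when $\Delta$ has vertices $(0,0)$, $(d,0)$, $(0,d)$.

\section{Main theorems}\label{sec:main}

Let $T_m$, $m\in\ZZ$, be variables which commute with the operators but not with each other, and write $T^{(m_1,\dots,m_h)}:=T_{m_1}\cdots T_{m_h}$. Put
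\[
V_m:=\sum_{\|\nu\|-\|\mu\|=m}a_{-\mu}a_\nu,\qquad
H(T):=\sum_{k>0}b_{-k}b_k+\sum_{m\in\ZZ}V_mT_m .
\]
On a given vector of $F$, only finitely many terms of $V_m$ and of $\sum_k b_{-k}b_k$ are nonzero.

\begin{theorem}[{\cite[Theorem~3.5]{BG}}]\label{thm:main}
With $R$ and $L$ running over the orderings of $r_\Delta$ and $l_\Delta$,
\[
N^{\Delta,\delta}(\alpha,\beta)(y)=\frac{\alpha!}{I_y^{\alpha}I_y^{\beta}}\sum_{R,L}
\Big\langle v_{(1^{d^t}),\emptyset}\Big|\Coeff_{T^{R-L}}\big[H(T)^{\#\Delta-\delta-1-d^b+|\beta|}\big]\Big|v_{\beta,\alpha}\Big\rangle .
\]
In particular,
\[
N^{\Delta,\delta}(y)=\sum_{R,L}
\Big\langle v_{(1^{d^t}),\emptyset}\Big|\Coeff_{T^{R-L}}\big[H(T)^{\#\Delta-\delta-1}\big]\Big|v_{(1^{d^b}),\emptyset}\Big\rangle .
\]
\end{theorem}

We will express both sides by the following products.

\begin{definition}
A \emph{type} $\tau$ consists of a subset $J\subset\{1,\dots,n\}$ with $h$ elements and a positive integer $k_i$ for each $i\in\{1,\dots,n\}\setminus J$. Recall that $k_i$ is already defined for $n<i\le n'$. Take commuting variables $u_k,w_k$ for $k>0$ and $z_j$ for $j\in J$. For $i\notin J$ put
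\[
U_i:=u_{k_i}+[k_i]\sum_{j\in J,\ j<i}z_j^{k_i},\qquad
D_i:=w_{k_i}+[k_i]\sum_{j\in J,\ j>i}z_j^{-k_i},
\]
and let
\begin{equation}\label{eq:P}
P_\tau:=\prod_{i\le n,\ i\notin J}U_iD_i\ \prod_{n<i\le n'}U_i .
\end{equation}
Given orderings $R,L$, we index their entries by the elements of $J$ in increasing order. We denote by $c_\tau(R,L)$ the coefficient in $P_\tau$ of the monomial
\begin{equation}\label{eq:monomial}
u_1^{d^t}\ \prod_{k>0}w_k^{\beta_k}\ \prod_{j\in J}z_j^{R_j-L_j}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:product}
Only finitely many $c_\tau(R,L)$ are nonzero, and
\[
N^{\Delta,\delta}(\alpha,\beta)(y)=\frac1{I_y^\alpha}\sum_{R,L}\sum_\tau c_\tau(R,L).
\]
\end{theorem}

Before proving the two theorems we specialize them to the plane.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Here $d^t=0$, $h=d^b=d$ and $R-L=(1,\dots,1)$, so the first equality is Theorem~\ref{thm:main}. In Theorem~\ref{thm:product} we may set all $u_k$, and all $w_k$ with $k>1$, equal to $0$. The exponent of $w_1$ in any term of $P_\tau$ is then its total degree in the $z_j$, so we may also set $w_1=1$. Rename the $z_j$ as $z_1,\dots,z_d$. If $i\notin J$ is preceded by exactly $s$ elements of $J$, then the sum of $U_iD_i$ over $k_i$ is $Q_s$, where $Q_0=0$. Choosing $J$ means choosing the number of such $i$ for each $s$, with total $n-d$. This gives the second equality.
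\end{proof}

\begin{example}
For $d=3$ and $\delta=1$ the products which contribute are $Q_2^2Q_3^3$, $Q_1Q_2Q_3^3$ and $Q_1Q_2^2Q_3^2$. The coefficients of $z_1z_2z_3$ in them are $2$, $4+[2]^2$ and $2$. We recover $N^{3,1}(y)=y+10+y^{-1}$.
\end{example}

\section{Steep configurations}\label{sec:steep}

Call a configuration \emph{steep} if
\[
x_1>\dots>x_n>0>x_{n+1}>\dots>x_{n'}
\]
and all segments $p_ip_j$ have slope greater than $M$. This is a nonempty open condition, so we can fix a generic steep $\Pi$. A \emph{floor} of a tropical curve is a path of edges of weight $1$ which maps bijectively to the graph of a piecewise linear function $\RR\to\RR$ with integer slopes.

\begin{lemma}\label{lem:cut}
Let $C\in\cC(\Pi)$, and let $J$ be the set of those $j\le n$ for which $p_j$ lies on a non-vertical edge. For $i\notin J$ let $E_i$ be the vertical edge through $p_i$ if $i\le n$, and the fixed end on $x=x_i$ if $i>n$. Then $|J|=h$, and the graph $C$ is the union of the $E_i$ and of disjoint floors $\Phi_j\ni p_j$, $j\in J$. Going up, $E_i$ is unbounded or stops on some $\Phi_j$ with $j<i$. Going down, it is unbounded or stops on some $\Phi_j$ with $j>i$.
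\end{lemma}

\begin{proof}
Choose a smooth bijection $f:(0,\infty)\to\RR$ with $f'>M$ whose graph $\Lambda$ contains $p_1,\dots,p_n$ and no vertex of $C$. It divides the plane into a left and a right side, and the fixed ends lie on the left. Call a vector $(s,t)$ \emph{positive} if $s>0$ or $s=0>t$, and \emph{negative} if its opposite is positive. By \eqref{eq:slope} an edge meets $\Lambda$ at most once, transversally, and it crosses from left to right exactly when it is oriented so that its vector is positive.

Cut $C$ at all of its points on $\Lambda$. Let $c\ge n$ be their number, and call the resulting components \emph{pieces}. The \emph{entries} of a piece $K$ are its cut edges and its fixed ends, oriented into $K$. Their vectors are all positive if $K$ lies on the right, and all negative if $K$ lies on the left. By balancing, their sum equals the sum of the outward vectors of the free ends of $K$. So a piece with an entry has a free end. A piece without entries is a component of $C$, hence unbounded by balancing, and it too has a free end. Each cut raises $\chi$ by one, so \eqref{eq:chi} gives
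\[
e\le\chi(C)+c=\sum_K\chi(K)\le\#\{\text{pieces}\}\le e .
\]
Thus the only cuts are at the $p_i$, and each piece is a tree with exactly one free end.

Orient each piece towards its free end. The vector of an edge is then the sum of the vectors of the entries leading to it. The first coordinates of the entries are all $\ge0$ or all $\le0$, and their sum is $0$ or $\pm1$ because $\Delta$ is $h$-transverse. So the non-vertical edges of a piece, if there are any, form a single path from an entry to the free end. Along it the first coordinate of the vector is always $1$ for a piece on the right, and always $-1$ for a piece on the left. Every vertical edge of a piece is an entry: otherwise it would start at a vertex with three vertical edges, and $C$ is simple.

Hence the vertical edges of $C$ are the $E_i$, and for $j\in J$ the two paths starting at $p_j$ form a floor $\Phi_j$. There are $2h$ non-vertical ends, so $|J|=h$. The part of $E_i$ below $p_i$ lies on the right of $\Lambda$. It can therefore stop only on a path running to the right from some $p_j$, and then $x_j<x_i$, that is, $j>i$. The part above $p_i$, or all of $E_i$ if $i>n$, lies on the left. It can stop only on a path running to the left from some $p_j$, and then $j<i$.
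\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $C\in\cC(\Pi)$. The set $J$ and the weights $k_i$ of the $E_i$ form a type $\tau$. The slopes $R_j$ and $L_j$ of the right and left ends of the $\Phi_j$ form orderings $R$ and $L$. The curve also selects one term from each factor of $P_\tau$:
\begin{itemize}
\item from $U_i$, the term $[k_i]z_j^{k_i}$ if $E_i$ stops on $\Phi_j$ going up, and $u_{k_i}$ if it does not stop;
\item from $D_i$, the term $[k_i]z_j^{-k_i}$ if $E_i$ stops on $\Phi_j$ going down, and $w_{k_i}$ if it does not stop.
\end{itemize}
The vertices of $C$ are the endpoints of the $E_i$, and an endpoint of $E_i$ contributes $[k_i]$ to $\mult(C)$. Balancing says that, from left to right, the slope of $\Phi_j$ rises by $k_i$ where $E_i$ is attached from below and falls by $k_i$ where $E_i$ is attached from above. So the product of the selected terms is $\mult(C)$ times the monomial \eqref{eq:monomial}.

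Conversely, fix $\tau$, $R$, $L$ and a selection of terms whose product is a scalar multiple of \eqref{eq:monomial}. We must show that these data come from exactly one $C\in\cC(\Pi)$. There is at most one. Indeed, $\Phi_j$ is determined by the point $p_j$, its leftmost slope $L_j$ and the prescribed changes of slope at the $x_i$, and then the $E_i$ are determined as well.

For existence, define the $\Phi_j$ in this way. By \eqref{eq:monomial} the rightmost slope of $\Phi_j$ is $R_j$. Its slope rises only to the left of $p_j$ and falls only to the right of $p_j$, so its slope $m_j$ at $p_j$ is the largest. Suppose that all segments between the points are steeper than all the $m_j$. Then $\Phi_j$ passes below $p_i$ for $i<j$ and above $p_i$ for $j<i\le n$. So each $E_i$ with $i\le n$ can be drawn through $p_i$ with the prescribed endpoints, and the fixed ends can be drawn in any case. The resulting graph is balanced and has the required ends. Cutting it at the $p_i$ leaves trees with one free end each, so \eqref{eq:chi} holds and the curve lies in $\cC(\Pi)$.

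It remains to justify the supposition. The integers $m_j$ do not depend on the configuration, so it holds for some steep configuration. For that configuration we have just built a curve of degree $\Delta$ with edges of slopes $m_j$. Hence $m_j\le M$ by \eqref{eq:slope}, and the supposition holds for $\Pi$ too.

Summing over this bijection proves the theorem.
\end{proof}

\section{Coherent vectors}\label{sec:coherent}

We use the vertex operator and the coherent vector
\begin{align*}
V(z)&:=\exp\Big(\sum_{k\ne0}a_kz^k\Big)=\sum_{m\in\ZZ}V_mz^m,\\
\Omega(w)&:=\exp\Big(\sum_{k>0}\frac{w_ka_{-k}}{[k]}\Big)v_\emptyset=\sum_\mu\frac{v_{\mu,\emptyset}}{I_y^\mu}\prod_kw_k^{\mu_k}.
\end{align*}
These are formal series, and identities between them are meant coefficientwise. For every $k\ne0$, the commutator with $b_k$ acts on polynomials in the $a_l$ as $[k]\,\partial/\partial a_{-k}$. Therefore, for $k>0$,
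\begin{equation}\label{eq:shift}
\begin{gathered}
b_kV(z)=V(z)\big(b_k+[k]z^{-k}\big),\qquad
V(z)b_{-k}=\big(b_{-k}+[k]z^{k}\big)V(z),\\
b_k\Omega(w)=w_k\Omega(w).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:scalar}
Given a type $\tau$, put $O_j:=V(z_j)$ for $j\in J$, put $O_i:=b_{-k_i}b_{k_i}$ for the other $i\le n$, and put $O_i:=b_{-k_i}$ for $n<i\le n'$. Then
\[
\big\langle\Omega(u)\big|O_1\cdots O_{n'}\big|\Omega(w)\big\rangle=P_\tau .
\]
\end{proposition}

\begin{proof}
Move the factor $b_{k_i}$ of $O_i$ to the right. It commutes with all the $b_l$. By \eqref{eq:shift} it gains the summand $[k_i]z_j^{-k_i}$ at each $j\in J$ with $j>i$, and finally acts on $\Omega(w)$ by $w_{k_i}$. So it can be replaced by the scalar $D_i$. In the same way, moving the factor $b_{-k_i}$ of $O_i$ to the left and using that its adjoint is $b_{k_i}$, we can replace it by $U_i$. This leaves $P_\tau$ times $\langle\Omega(u)|\prod_{j\in J}V(z_j)|\Omega(w)\rangle$. The latter is $1$, because the $a_l$ commute and so $\langle v_\emptyset|A|v_\emptyset\rangle=0$ for every nonconstant monomial $A$ in them.
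\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $R$ and $L$. Multiplying out $H(T)^n$ shows that its coefficient of $T^{R-L}$ is the sum, over all types $\tau$, of the coefficient of $\prod_jz_j^{R_j-L_j}$ in $O_1\cdots O_n$. Moreover $O_{n+1}\cdots O_{n'}\,v_{\beta,\emptyset}=\alpha!\,v_{\beta,\alpha}$. Taking the coefficient of \eqref{eq:monomial} in Proposition~\ref{prop:scalar} and summing over $\tau$, we obtain
\[
\frac{\alpha!}{I_y^\beta}\Big\langle v_{(1^{d^t}),\emptyset}\Big|\Coeff_{T^{R-L}}\big[H(T)^n\big]\Big|v_{\beta,\alpha}\Big\rangle=\sum_\tau c_\tau(R,L).
\]
Now sum over $R$ and $L$, divide by $I_y^\alpha$, and apply Theorem~\ref{thm:product}.
\end{proof}

\end{document}
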